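\documentclass[12pt]{amsart}
\usepackage{amssymb, mathpazo}
\usepackage{fullpage}
\usepackage{enumerate}

\title[Degenerations of spherical modules: a short proof]{Equivariant degenerations of spherical modules:\\ a short proof for simply laced groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\newcommand{\inn}{\subseteq}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\into}{\hookrightarrow}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\supp}{supp}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ssA}{\mathsf{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\wm}{\mathcal{S}}
\newcommand{\ms}{\mathrm{M}_{\wm}}
\newcommand{\Tad}{T_{\mathrm{ad}}}
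\newcommand{\cT}{\mathcal{T}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{abstract}
Let $G$ be a complex connected reductive group and let $\wm$ be the weight monoid of a spherical $G$-module $W$. S.~Papadakis and B.~Van Steirteghem proved that the Alexeev--Brion moduli scheme $\ms$ is an affine space if $G$ is of type $\ssA$. We give a short proof of their theorem, valid for all simply laced groups. It uses no classification of spherical modules, spherical varieties or spherical roots. Unique factorization in $\CC[W]$ implies that distinct weights of the tangent space of $\ms$ at its fixed point have nonpositive inner product. The smoothness of $W$ then implies that all these weights come from $W$.
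\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $G$ be a complex connected reductive group. The coordinate ring of an affine spherical $G$-variety is determined, as a $G$-module, by its monoid $\wm$ of highest weights, but this module may carry many equivariant multiplications. V.~Alexeev and M.~Brion \cite{AB} showed that these multiplications, suitably normalized, form an affine scheme $\ms$ of finite type. S.~Jansou \cite{Ja} computed $\ms$ for monoids with one generator, and P.~Bravi and S.~Cupit-Foutou \cite{BCF} did so for free $G$-saturated monoids. In both cases it is an affine space.

In \cite{PVS1}, S.~Papadakis and B.~Van Steirteghem reached the same conclusion for the weight monoid of a spherical module of a group of type $\ssA$. They treated the other types in \cite{PVS2}. Their method is to reduce to the list of saturated indecomposable spherical modules, and to compute a tangent space of $\ms$ for each entry and each admissible central torus.

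R.~Avdeev and S.~Cupit-Foutou \cite{ACF2} later found a proof that avoids this list. They showed that $\ms$ is an affine space whenever $\wm$ is the weight monoid of a factorial affine spherical variety (they report that irreducibility had been announced by G.~Pezzini). Their argument rests on two substantial results. One is the classification of spherical varieties. The other is the complete description of the tangent space in \cite{ACF1}, which for free monoids was also obtained by Bravi and Van Steirteghem \cite{BVS}.

In this paper we prove the theorem of \cite{PVS1} directly. From the theory of $\ms$ we use only its description by multiplication laws. Everything else is deduced from highest weight theory and basic commutative algebra. In particular, we do not need F.~Knop's theorem \cite{Kn96} that the saturated root monoid is free, or the openness of the orbit of a smooth variety in $\ms$. The center of $G$ requires no special attention. That factoriality is the relevant property is an insight of \cite{ACF2}, and the sources of other ideas are given where they are used. Our argument covers types $\mathsf{D}$ and $\mathsf{E}$ at no extra cost. It does not recover the results of \cite{PVS2,ACF2} for groups with two root lengths.

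\subsection{Notation and preliminaries}
The ground field is $\CC$. We fix a Borel subgroup $B=TU$ of $G$, with maximal torus $T$ and unipotent radical $U$, and put $\Tad=T/Z(G)$. We write $\Lambda$ for the character group of $T$, $\Phi^+$ for the set of positive roots and $\Pi$ for the set of simple roots. The \emph{support} $\supp\eta$ of $\eta\in\NN\Pi$ consists of the simple roots that occur in $\eta$. The support of a root is connected in the Dynkin diagram.

Throughout, $G$ is \emph{simply laced}: every simple factor of its Lie algebra $\fg$ has type $\ssA$, $\mathsf{D}$ or $\mathsf{E}$. We fix a positive definite, Weyl group invariant form $(\cdot,\cdot)$ on $\Lambda\otimes\QQ$ with $(\alpha,\alpha)=2$ for all roots $\alpha$. For $\alpha,\beta\in\Phi^+$ we then have $(\alpha,\beta)\in\{-1,0,1,2\}$. The value is $-1$ exactly when $\alpha+\beta$ is a root, and $2$ exactly when $\alpha=\beta$. We choose root operators $X_\alpha\in\fg$ such that $[X_\alpha,X_{-\alpha}]$ acts on vectors of weight $\lambda$ by the scalar $(\lambda,\alpha)$.

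A \emph{spherical module} is a finite-dimensional $G$-module $W$ whose coordinate ring $R=\CC[W]$ is multiplicity-free. Thus
\[R=\bigoplus_{\lambda\in\wm}R_\lambda,\]
where $R_\lambda$ is simple of highest weight $\lambda$ and $\wm$ is the \emph{weight monoid} of $W$. We put $R_\lambda=0$ for $\lambda\notin\wm$, and $\Lambda_W=\ZZ\wm$. The \emph{root monoid} $\Sigma_W\inn\NN\Pi$ is generated by the elements $\lambda+\mu-\nu$, with $\lambda,\mu,\nu\in\wm$, for which $R_\nu$ lies in the span of $R_\lambda R_\mu$. The rank of $\ZZ\Sigma_W$ is denoted by $d_W$.

The scheme $\ms$ carries an action of $\Tad$ (called $\gamma$ in \cite{PVS1}) with a fixed point $X_0$; see Section~\ref{subsec:laws}. Let $\cT_\sigma$ be the subspace of weight $-\sigma$ in $T_{X_0}\ms$, and put
\[\Theta=\{\sigma\colon \cT_\sigma\neq0\}.\]

\subsection{Main results}
For $G$ of type $\ssA$, the following is \cite[Theorem 1.1]{PVS1}.

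\begin{theorem}\label{thm:main}
Let $G$ be a simply laced connected reductive group and let $W$ be a spherical $G$-module with weight monoid $\wm$.
\begin{enumerate}[(a)]
\item The root monoid $\Sigma_W$ is free.
\item There is a $\Tad$-equivariant isomorphism of schemes from $\ms$ onto the $\Tad$-module whose weight monoid is $\Sigma_W$. Thus $\ms\simeq\mathbb{A}^{d_W}$ is smooth and irreducible.
\end{enumerate}
\end{theorem}

We will not compute $\Theta$. The following three properties of this set are enough.

\begin{theorem}\label{thm:angles}
Under the same assumptions, let $\sigma\in\Theta$. Then
\begin{enumerate}[(i)]
\item $\dim\cT_\sigma=1$;
\item $(\sigma,\tau)\le0$ for all $\tau\in\Theta\setminus\{\sigma\}$;
\item $(\sigma,\tau)>0$ for some $\tau\in\Sigma_W$.
\end{enumerate}
\end{theorem}

\subsection{Formal proof of Theorem~\ref{thm:main}}
Let $\Psi_W$ be the set of indecomposable elements of $\Sigma_W$. It generates $\Sigma_W$, and $\Psi_W\inn\Theta$ by Corollary~\ref{cor:graded}. If $\sigma\in\Theta\setminus\Psi_W$, then (ii) makes $(\sigma,\cdot)$ nonpositive on $\Sigma_W$, contrary to (iii). Hence $\Theta=\Psi_W$.

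Vectors that lie in an open half-space and have pairwise nonpositive inner products are linearly independent. By (ii) this applies to $\Psi_W\inn\NN\Pi\setminus\{0\}$. So $\Sigma_W$ is free, and $|\Psi_W|=d_W$.

By Corollary~\ref{cor:graded} and (i), the algebra $\CC[\ms]$ has $d_W$ generators and maps equivariantly onto $\CC[\Sigma_W]$, which is a polynomial ring in $d_W$ variables. The images of the generators must be algebraically independent. The map is therefore an isomorphism. \qed

\subsection{Structure of the paper}
Section~\ref{sec:lit} sets up known material on $\wm$, $\ms$ and its tangent vectors. Parts (i) and (ii) of Theorem~\ref{thm:angles} are proved in Section~\ref{sec:weights}, using that $R$ is factorial. Part (iii) is proved in Section~\ref{sec:smooth}, using that $R$ is regular.

\section{From the literature}\label{sec:lit}

The statements in this section are essentially known. We prove all of them except Theorem~\ref{thm:AB}, which may also be read as the definition of $\ms$.

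\subsection{The weight monoid}
The next fact can be found in \cite[Theorem 3.2]{Kn98}.

\begin{prop}
The monoid $\wm$ is generated by linearly independent weights $\lambda_1,\ldots,\lambda_r$ whose highest weight vectors $f_i\in R_{\lambda_i}$ are prime elements of $R$.
\end{prop}
\begin{proof}
As $B$ is connected, the prime factors of a $B$-eigenvector in $R$ are $B$-eigenvectors. Choose one prime eigenvector $f_i$ on each line that contains one. Distinct monomials in the $f_i$ are not proportional, so they have distinct weights because $R$ is multiplicity-free. Hence the weights of the $f_i$ are linearly independent, and in particular finite in number.
\end{proof}

Let $\delta_1,\ldots,\delta_r\colon\Lambda_W\to\ZZ$ be the basis dual to $\lambda_1,\ldots,\lambda_r$. For $\lambda\in\wm$ put $f_\lambda=\prod_if_i^{\delta_i(\lambda)}$. For $\eta\in\NN\Pi$ put
\[I(\eta)=\{i\colon(\lambda_i,\eta)\ne0\}.\]
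Since the $\lambda_i$ are dominant, $I(\eta)$ is the union of the sets $I(\alpha)$ with $\alpha\in\supp\eta$.

\subsection{Multiplication laws}\label{subsec:laws}
By a \emph{law} we mean a commutative, associative and $G$-equivariant multiplication $m$ on the $G$-module $R$ such that $m(f_\lambda,f_\mu)=f_{\lambda+\mu}$ for all $\lambda,\mu\in\wm$. Laws with coefficients in a $\CC$-algebra are defined in the same way. A law is given by its components $m_{\lambda,\mu}^\nu\in\Hom^G(R_\lambda\otimes R_\mu,R_\nu)$.

\begin{theorem}[{\cite[Theorem 2.7, Propositions 2.10 and 2.11]{AB}; see also \cite[\S4.3]{Br13}}]\label{thm:AB}
The moduli scheme $\ms$ is the scheme of laws, that is, the closed subscheme of $\prod_{\lambda,\mu,\nu}\Hom^G(R_\lambda\otimes R_\mu,R_\nu)$ defined by the conditions above. It is affine and of finite type. The torus $\Tad$ acts on it, and the coordinates of $m_{\lambda,\mu}^\nu$ are functions of weight $\lambda+\mu-\nu$.
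\end{theorem}

The component $m_{\lambda,\mu}^\nu$ vanishes unless $\lambda+\mu-\nu\in\NN\Pi$, and $m_{\lambda,\mu}^{\lambda+\mu}$ is the same for all laws. So $A=\CC[\ms]$ is graded by $\NN\Pi\cap\Lambda_W$, with $A_0=\CC$. The ideal $A_+=\bigoplus_{\sigma\ne0}A_\sigma$ defines the point $X_0$. This is the law $m_0$ whose only nonzero components are the $m_{\lambda,\mu}^{\lambda+\mu}$. The space $\cT_\sigma$ is dual to $(A_+/A_+^2)_\sigma$. In particular, the elements of $\Theta$ are nonzero and lie in $\NN\Pi\cap\Lambda_W$.

\begin{cor}[{cf.\ \cite[Proposition 2.13]{AB}}]\label{cor:graded}
The algebra $A$ is generated by $\dim T_{X_0}\ms$ elements, and there is a $\Tad$-equivariant surjective homomorphism $A\onto\CC[\Sigma_W]$. Every indecomposable element of $\Sigma_W$ belongs to $\Theta$.
\end{cor}
\begin{proof}
The first claim is the graded Nakayama lemma. The usual multiplication of $R=\CC[W]$ is a point $m_W$ of $\ms$. Sending $a\in A_\sigma$ to $a(m_W)e^\sigma$ defines a graded homomorphism $A\to\CC[\NN\Pi]$, and its image is $\CC[\Sigma_W]$ by the definition of $\Sigma_W$. If $\sigma$ is indecomposable in $\Sigma_W$, then $e^\sigma$ is in the image of $A_\sigma$ but not of $A_+^2$. Thus $\sigma\in\Theta$.
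\end{proof}

\subsection{Tangent vectors as elements of $V/\fg\cdot x_0$}
Put $V_i=R_{\lambda_i}^*$ and let $x_i\in V_i$ be the lowest weight vector with $f_i(x_i)=1$. Define
\[V=\bigoplus_iV_i,\qquad x_0=\sum_ix_i,\qquad P=\CC[V]=\Sym\Bigl(\bigoplus_iR_{\lambda_i}\Bigr).\]
We grade $P$ by $\wm$, giving $R_{\lambda_i}$ degree $\lambda_i$. Let $\pi_0\colon P\to(R,m_0)$ be the algebra homomorphism that is the identity on each $R_{\lambda_i}$, and let $J$ be its kernel.

The $T$-weight $\mu$ occurs once in $P_\mu$, on the monomial in the $f_i$. Hence $P_\mu$ is the direct sum of $J_\mu$ and a copy of $R_\mu$, and $J$ vanishes at $x_0$. We may therefore evaluate elements of $R=P/J$ at $x_0$. On $R_\mu$ this evaluation takes the coefficient of $f_\mu$. A nonzero $G$-submodule of $R$ contains some $f_\mu$, so it does not vanish at $x_0$. It follows that $J$ is the ideal of $G\cdot x_0$, as in \cite{VP}.

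For $\eta\in\ZZ\Pi$, let $V^\eta$ be the sum over $i$ of the subspaces of weight $\eta-\lambda_i$ in $V_i$. Then $X_\beta V^\eta\inn V^{\eta+\beta}$ for all roots $\beta$, and $V^0=\bigoplus_i\CC x_i$ is the common kernel of the $X_{-\alpha}$ with $\alpha\in\Pi$. For $\beta\in\Phi^+$ we have $X_\beta x_i\ne0$ if and only if $i\in I(\beta)$. As the $\lambda_i$ are linearly independent,
\begin{equation}\label{eq:gx0}
\fg\cdot x_0=V^0\oplus\bigoplus_{\beta\in\Phi^+}\CC X_\beta x_0.
\end{equation}
This subspace is stable under the $X_{-\beta}$ with $\beta\in\Phi^+$, since they kill $x_0$. Put
\[Z_\sigma=\{v\in V^\sigma\colon X_{-\beta}v\in\fg\cdot x_0\text{ for all }\beta\in\Phi^+\}.\]
For $\sigma\ne0$, the intersection $Z_\sigma\cap\fg\cdot x_0$ is $\CC X_\sigma x_0$ if $\sigma\in\Phi^+$, and zero otherwise.

Part (a) of the next lemma goes back to \cite[Propositions 1.13 and 1.15]{AB}. Part (b) is a version of the necessary condition in the extension criterion of \cite[\S2.1]{PVS2}.

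\begin{lemma}\label{lem:tangent}
Let $\sigma\in\Theta$.
\begin{enumerate}[(a)]
\item There is a linear injection $\cT_\sigma\into Z_\sigma/(Z_\sigma\cap\fg\cdot x_0)$.
\item If $\delta_i(\sigma)>0$, then each class in its image has a representative in $Z_\sigma\cap V_i$.
\item For some $\mu\in\wm$, the module $P_\mu$ contains a $B$-eigenvector of weight $\mu-\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
An element of $\cT_\sigma$ is a law $m_0+\varepsilon\varphi$ over $\CC[\varepsilon]/(\varepsilon^2)$ with $\varphi(R_\lambda,R_\mu)\inn R_{\lambda+\mu-\sigma}$. Write $\pi_0+\varepsilon D$ for the homomorphism from $P$ to this algebra that is the identity on each $R_{\lambda_i}$. The map $D\colon P\to R$ is $G$-equivariant, kills $1$ and the $R_{\lambda_i}$, and satisfies
\[D(pq)=m_0(\pi_0p,Dq)+m_0(Dp,\pi_0q)+\varphi(\pi_0p,\pi_0q).\]
Consequently $D$ depends linearly on $\varphi$, it maps $P_\mu$ to $R_{\mu-\sigma}$, and $D|_J$ is $P$-linear. By Schur's lemma $D$ kills the copy of $R_\mu$ in $P_\mu$. So $\varphi\neq0$ implies $D(J)\ne0$. In that case $Dq\neq0$ for a $B$-eigenvector $q$ in some $J_\mu$. Its weight must be $\mu-\sigma$, which proves (c).

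The closure of $G\cdot x_0$ is smooth at $x_0$ with tangent space $\fg\cdot x_0$. Thus $J/\fm J=(V/\fg\cdot x_0)^*$, where $\fm\inn P$ is the ideal of $x_0$. Hence there is a unique class $[v]\in V/\fg\cdot x_0$ with
\begin{equation}\label{eq:v}
(Dq)(x_0)=d_{x_0}q(v)\quad\text{for all }q\in J.
\end{equation}
By uniqueness, $[v]$ is fixed by the stabilizer of $x_0$ in $G$. If $q\in J_\mu$ has $T$-weight $\mu-\eta$, then the left side of \eqref{eq:v} vanishes unless $\eta=\sigma$, and the right side depends only on the component of $v$ in $V^\eta$. So we may take $v\in V^\sigma$, and then $v\in Z_\sigma$. If $[v]=0$, then the $G$-module $D(J)$ vanishes at $x_0$, whence $D(J)=0$ and $\varphi=0$. This proves (a).

For (b), let $v'$ and $x_0'$ be the projections of $v$ and $x_0$ to $V'=\bigoplus_{k\ne i}V_k$. We have $\CC[V']=\bigoplus_{\delta_i(\mu)=0}P_\mu$. For these $\mu$ the weight $\mu-\sigma$ is not in $\wm$, so $D$ kills $\CC[V']$. The ideal of $G\cdot x_0'$ is $J\cap\CC[V']$, and so \eqref{eq:v} shows that $v'\in\fg\cdot x_0'$. As $v'\in V^\sigma$, either $v'=0$, or $\sigma$ is a root and $v'=cX_\sigma x_0'$ with $c\in\CC$. Accordingly $v$ or $v-cX_\sigma x_0$ lies in $V_i$.
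\end{proof}

\section{The weights of the tangent space}\label{sec:weights}

In this section we prove parts (i) and (ii) of Theorem~\ref{thm:angles}. For $\eta\in\ZZ\Pi$ we write $\widehat\eta$ for the restriction of $(\eta,\cdot)$ to $\Lambda_W$, so that
\[\widehat\eta=\sum_k(\lambda_k,\eta)\,\delta_k.\]

\begin{prop}\label{prop:shape}
Let $\sigma\in\Theta$. Then $\dim\cT_\sigma=1$, and $\delta_k(\sigma)\le0$ for all $k\notin I(\sigma)$. Moreover, one of the following holds:
\begin{enumerate}[(A)]
\item $I(\sigma)=\{i,j\}$ with $i\neq j$, $\sigma$ is a root, $\widehat\sigma=\delta_i+\delta_j$, and $\delta_i(\sigma)=\delta_j(\sigma)=1$;
\item $I(\sigma)=\{i\}$, $\sigma\in\Pi+\Phi^+$, $\widehat\sigma=c\,\delta_i$ with $c\ge2$, and $\delta_i(\sigma)\le2$.
\end{enumerate}
\end{prop}

That $\dim\cT_\sigma=1$ is known for all free monoids \cite{BVS,ACF1}. The way we use root operators below, including the commutation argument in Case 3, comes from \cite{BCF} and those two papers. Here the analysis is cut short by the following lemma. It is a ring-theoretic form of D.~Luna's description of the simple roots that move two colors \cite{Lu}.

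\begin{lemma}\label{lem:ufd}
Let $\alpha\in\Pi$ with $|I(\alpha)|\ge2$. Then $\alpha\in\Lambda_W$, the set $I(\alpha)$ has exactly two elements $i$ and $j$, $\widehat\alpha=\delta_i+\delta_j$, and $\delta_i(\alpha)=\delta_j(\alpha)=1$.
\end{lemma}
\begin{proof}
Take distinct $i,j\in I(\alpha)$ and put
\[g=(\lambda_j,\alpha)\,f_j\,X_{-\alpha}f_i-(\lambda_i,\alpha)\,f_i\,X_{-\alpha}f_j\in R.\]
This element has weight $\nu=\lambda_i+\lambda_j-\alpha$ and is killed by $X_{\alpha'}$ for all $\alpha'\in\Pi$. The prime $f_i$ does not divide $X_{-\alpha}f_i$. Indeed, applying $X_\alpha$ to $X_{-\alpha}f_i=hf_i$ would show that $X_\alpha h$ is the nonzero constant $(\lambda_i,\alpha)$, whereas $X_\alpha R\inn\bigoplus_{\lambda\ne0}R_\lambda$. So $f_i$ does not divide $g$. Hence $\nu\in\wm$, the element $g$ is a nonzero multiple of $f_\nu$, and $\delta_i(\nu)=0$.

This shows that $\alpha\in\Lambda_W$ and that $\delta_i(\alpha)=1$ for every $i\in I(\alpha)$. The rest follows from $2=\widehat\alpha(\alpha)=\sum_{i\in I(\alpha)}(\lambda_i,\alpha)$.
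\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:shape}]
If $\delta_k(\sigma)>0$, then $\sigma-\lambda_k$ is a weight of $V_k$ by Lemma~\ref{lem:tangent}(b). It is therefore no longer than $\lambda_k$, which gives
\begin{equation}\label{eq:norm}
(\sigma,\sigma)\le2(\lambda_k,\sigma)\quad\text{whenever }\delta_k(\sigma)>0.
\end{equation}
In particular $\delta_k(\sigma)\le0$ for $k\notin I(\sigma)$.

\smallskip\noindent
\emph{Case 1: $\sigma$ is a simple root.} The vectors $X_\sigma x_k$ with $k\in I(\sigma)$ form a basis of $V^\sigma$, and their sum lies in $\fg\cdot x_0$. So $1\le\dim\cT_\sigma\le|I(\sigma)|-1$. Lemma~\ref{lem:ufd} now yields (A) and $\dim\cT_\sigma=1$.

\smallskip
From now on $\sigma\notin\Pi$. Let $C$ be the set of $\alpha\in\Pi$ with $\sigma-\alpha\in\Phi^+$. By \eqref{eq:gx0}, the operators $X_{-\alpha}$ with $\alpha\in\Pi\setminus C$ kill $Z_\sigma$, and we have an injection
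\begin{equation}\label{eq:inj}
Z_\sigma\into\bigoplus_{\alpha\in C}\CC X_{\sigma-\alpha}x_0,\qquad w\mapsto(X_{-\alpha}w)_{\alpha\in C}.
\end{equation}
Since $\widehat\sigma(\sigma)>0$, there is an index $i$ with $\delta_i(\sigma)>0$. Let $v\in Z_\sigma\cap V_i$ represent a nonzero element of $\cT_\sigma$. Choose $\alpha\in C$ with $X_{-\alpha}v\ne0$ and put $\beta=\sigma-\alpha$. Then $X_\beta x_0$ is a nonzero element of $V_i$, that is,
\[I(\beta)=\{i\}.\]

\noindent
\emph{Case 2: $\sigma$ is a root that is not simple.} Here $(\alpha,\beta)=-1$ and $\widehat\alpha(\sigma)=\widehat\beta(\sigma)=1$. As $\widehat\beta$ is a positive integer multiple of $\delta_i$, we get $\widehat\beta=\delta_i$ and $\delta_i(\sigma)=1$. There is also an index $j\in I(\alpha)$ with $\delta_j(\sigma)>0$.

Suppose that $I(\alpha)$ contains some $k\ne j$. By Lemma~\ref{lem:ufd}, $\alpha\in\Lambda_W$ and $\delta_j(\alpha)=\delta_k(\alpha)=1$. Since $\delta_i(\alpha)=\widehat\beta(\alpha)=-1$, the indices $i,j,k$ are distinct. By Lemma~\ref{lem:tangent}(b) the class of $v$ also has a representative $v'\in Z_\sigma\cap V_j$. Then $v-v'$ is a nonzero multiple of $X_\sigma x_0$ with no component in $V_k$. This is impossible because $k\in I(\alpha)\inn I(\sigma)$.

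So $I(\alpha)=\{j\}$, and as before $\widehat\alpha=\delta_j$ and $\delta_j(\sigma)=1$. Thus $\widehat\sigma=\delta_i+\delta_j$. We obtain (A) if $i\ne j$ and (B) if $i=j$.

Every $\alpha'\in C$ lies in $\supp\sigma$ and has $\widehat{\alpha'}(\sigma)=1$, so that $I(\alpha')\ne\emptyset$. Therefore $|C|\le\sum_k(\lambda_k,\sigma)=2$, and $\dim Z_\sigma\le2$ by \eqref{eq:inj}. As $Z_\sigma$ contains $X_\sigma x_0\ne0$, we conclude that $\dim\cT_\sigma=1$.

\smallskip\noindent
\emph{Case 3: $\sigma$ is not a root.} Now $X_{-\alpha}$ and $X_{-\beta}$ commute, and
\[\widehat\alpha(\sigma)=\widehat\beta(\sigma)=2+(\alpha,\beta)\ge2.\]
For $w\in Z_\sigma$ write $X_{-\alpha}w=aX_\beta x_0$ and $X_{-\beta}w=bX_\alpha x_0$. Computing $X_{-\alpha}X_{-\beta}w$ in two ways gives
\[a\sum_k(\lambda_k,\beta)x_k=b\sum_k(\lambda_k,\alpha)x_k,\]
that is, $a\widehat\beta=b\widehat\alpha$. Evaluating at $\sigma$ shows that $a=b$. For $w=v$ we have $a\ne0$, so $\widehat\alpha=\widehat\beta$. Hence $\widehat\sigma=c\,\delta_i$ with $c=2(\lambda_i,\beta)\ge2$. Inequality \eqref{eq:norm} reads $c\,\delta_i(\sigma)\le2c$, and (B) follows.

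If $\alpha'\in C$ and $\alpha'\ne\alpha$, then $(\sigma,\alpha')\ge2$, just as for $\alpha$. So $(\beta,\alpha')=(\sigma,\alpha')-(\alpha,\alpha')\ge2$, and $\alpha'=\beta$. Thus $C\inn\{\alpha,\beta\}$. By \eqref{eq:inj}, the vector $w$ is determined by the single number $a=b$, and $\dim\cT_\sigma=1$.
\end{proof}

\begin{example}
Both alternatives occur among the weights computed in \cite[Section 5]{PVS1}. Put $\lambda_0=0$. For $\mathrm{GL}(n)\times\mathrm{GL}(n)$ and $W^*=\CC^n\otimes\CC^n$, the function $f_i$ is a minor of size $i$, and the weights $\alpha_i+\alpha_i'=2\lambda_i-\lambda_{i-1}-\lambda_{i+1}$ satisfy (B). For $\mathrm{GL}(n)\times\CC^\times$ and $W^*=\bigwedge^2\CC^n\oplus\CC^n$, the weight $\lambda_i$ restricts to the $i$-th fundamental weight of $\mathrm{GL}(n)$, and the weights $\alpha_i+\alpha_{i+1}=\lambda_i+\lambda_{i+1}-\lambda_{i-1}-\lambda_{i+2}$ satisfy (A).
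\end{example}

For the spherical roots of a single variety, the analogue of the next statement is due to Brion \cite{Br90}. We cannot appeal to it, since we do not yet know that the elements of $\Theta$ come from one variety.

\begin{cor}\label{cor:obtuse}
If $\sigma,\tau\in\Theta$ and $(\sigma,\tau)>0$, then $\sigma=\tau$.
\end{cor}
\begin{proof}
We first show that $I(\tau)\inn I(\sigma)$. Suppose that $l\in I(\tau)\setminus I(\sigma)$, so that $\delta_l(\sigma)\le0$. Since $\widehat\tau(\sigma)>0$, the weight $\tau$ must satisfy (A), say with $I(\tau)=\{k,l\}$. Then
\begin{equation}\label{eq:st}
(\sigma,\tau)=\delta_k(\sigma)+\delta_l(\sigma),
\end{equation}
so $\delta_k(\sigma)>0$ and $k\in I(\sigma)$. If $\sigma$ satisfies (A), then $\delta_k(\sigma)=1\le(\sigma,\tau)$. If $\sigma$ satisfies (B), then $\delta_k(\sigma)\le2\le c=c\,\delta_k(\tau)=(\sigma,\tau)$. In both cases \eqref{eq:st} forces $\delta_l(\sigma)=0$. For $\alpha\in\supp\tau$ we have $I(\alpha)\inn\{k,l\}$, and therefore
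\[(\sigma,\alpha)=(\lambda_k,\alpha)\,\delta_k(\sigma)\ge0.\]
On the other hand, a simple root that lies outside $\supp\sigma$ but is adjacent to it has negative inner product with $\sigma$. The set $\supp\tau$ is connected, and it meets $\supp\sigma$ because $(\sigma,\tau)>0$. It follows that $\supp\tau\inn\supp\sigma$, which contradicts $l\notin I(\sigma)$.

By symmetry $I(\sigma)=I(\tau)$. Recall that $\sigma,\tau\in\Lambda_W$, and that $\eta\mapsto\widehat\eta$ is injective on $\ZZ\Pi\cap\Lambda_W$. In case (A) we have $\widehat\sigma=\widehat\tau$ and we are done. In case (B) we get $\tau=t\sigma$ with $t\in\QQ$, and we may assume that $t\ge1$. An element of $\Pi+\Phi^+$ has squared length $2$, $4$, $6$ or $8$, and the value $8$ occurs only on $2\Pi$. So $t>1$ would imply $t=2$ and $\tau\in2\Pi$. Then $\sigma$ would be a simple root, which (B) excludes. Hence $t=1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:angles}(iii)}\label{sec:smooth}

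Let $\sigma\in\Theta$ and assume, aiming for a contradiction, that
\begin{equation}\label{eq:assume}
(\sigma,\tau)\le0\quad\text{for all }\tau\in\Sigma_W.
\end{equation}
We will see that $\sigma$ then defines a $G$-stable subvariety of $W$, and that the smoothness of $W$ along it forces $\sigma\in\Sigma_W$.

Put $\ell=\sum_{k\in I(\sigma)}\delta_k$. By Proposition~\ref{prop:shape}, $\ell$ is a positive multiple of $\widehat\sigma$. We use it to define a filtration of $R$, of the kind familiar from \cite{Po}:
\[F^n=\bigoplus_{\ell(\lambda)\ge n}R_\lambda\qquad(n\ge0).\]
Then $F^0=R$, and \eqref{eq:assume} gives $F^mF^n\inn F^{m+n}$. So $\fp=F^1$ is a proper $G$-stable ideal with $\fp^2\inn F^2$.

The ideal $\fp$ is prime. Otherwise each minimal prime over $\fp$, being $G$-stable and larger than $\fp$, would contain some $f_\lambda$ with $\ell(\lambda)=0$. A power of the product of these elements would lie in $\fp$. But this power is again some $f_\nu$ with $\ell(\nu)=0$.

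Let $N\inn U$ be the unipotent radical of the standard parabolic subgroup whose Levi subgroup $L$ has simple roots $\supp\sigma$. For $\lambda\in\wm$, the space $R_\lambda^N$ is the simple $L$-module of highest weight $\lambda$. It is the sum of the weight spaces of $R_\lambda$ with weights in $\lambda-\NN\supp\sigma$. A dominant weight orthogonal to $\sigma$ is orthogonal to $\supp\sigma$, so
\begin{equation}\label{eq:line}
R_\lambda^N=\CC f_\lambda\quad\text{if }\ell(\lambda)=0.
\end{equation}
Put
\[E=\bigoplus_{k\in I(\sigma)}R_{\lambda_k}^N\inn\fp.\]

\begin{lemma}\label{lem:indep}
For every $n\geq0$, the multiplication map $\Sym^nE\to R$ is injective.
\end{lemma}
\begin{proof}
We claim that the $U$-equivariant map
\[\psi\colon(R/\fp)\otimes_\CC E\to\fp/\fp^2\]
given by multiplication is injective. If not, its kernel contains a nonzero $U$-fixed vector $z$. Since $N$ acts trivially on $E$, we have $z\in(R/\fp)^N\otimes E$. By \eqref{eq:line}, the $f_\lambda$ with $\ell(\lambda)=0$ form a basis of $(R/\fp)^N$. They are fixed by $U$, so $z\in(R/\fp)^N\otimes E^U$. In other words, $z$ is a linear combination of tensors $f_\lambda\otimes f_k$ with $\ell(\lambda)=0$ and $k\in I(\sigma)$. The weights $\lambda+\lambda_k$ are pairwise distinct and satisfy $\ell(\lambda+\lambda_k)=1$. So the products $f_\lambda f_k$ are linearly independent modulo $F^2\supseteq\fp^2$. This contradicts $\psi(z)=0$ and proves the claim.

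Let $K$ be the residue field of the local ring $R_\fp$. Localizing $\psi$, we see that $K\otimes_\CC E$ embeds in $\fp R_\fp/\fp^2R_\fp$. Because $W$ is smooth, $R_\fp$ is regular, and so
\[\Sym^nE\into\Sym^n_K(\fp R_\fp/\fp^2R_\fp)\simeq\fp^nR_\fp/\fp^{n+1}R_\fp.\]
This injection factors through the multiplication map $\Sym^nE\to\fp^n$, which proves the lemma.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:angles}(iii)]
By Lemma~\ref{lem:tangent}(c), some $P_\mu$ contains a $B$-eigenvector $q$ of weight $\mu-\sigma$. Expand $q$ in weight bases of the $R_{\lambda_k}$. Each variable has a weight $\lambda_k-\eta$ with $\eta\in\NN\Pi$, and in each monomial of $q$ these $\eta$ add up to $\sigma$. So all variables that occur in $q$ lie in the spaces $R_{\lambda_k}^N$. By \eqref{eq:line}, we have in $P$
\[q=q'\prod_{k\notin I(\sigma)}f_k^{\delta_k(\mu)}\quad\text{with }0\ne q'\in\Sym^{\ell(\mu)}E.\]

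Let $\pi\colon P\to R$ be the homomorphism, for the usual multiplication of $R$, that is the identity on each $R_{\lambda_k}$. By Lemma~\ref{lem:indep}, and because $R$ is a domain, $\pi(q)\ne0$. So $\pi(q)$ is a highest weight vector of $R_{\mu-\sigma}$. But $\pi(P_\mu)\inn\bigoplus_{\tau\in\Sigma_W}R_{\mu-\tau}$ by the definition of $\Sigma_W$. Hence $\sigma\in\Sigma_W$, and \eqref{eq:assume} gives $(\sigma,\sigma)\le0$. This is the desired contradiction.
\end{proof}

\begin{remark}
We used only that $R$ is a multiplicity-free domain which is factorial, is regular and has no nonconstant units. So Theorem~\ref{thm:main} and its proof hold for every affine spherical variety of a simply laced group whose coordinate ring has these properties.
\end{remark}

\begin{thebibliography}{ACF18b}

\bibitem[AB05]{AB} V.~Alexeev and M.~Brion, \emph{Moduli of affine schemes with reductive group action}, J. Algebraic Geom. \textbf{14} (2005), 83--117.

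\bibitem[ACF18a]{ACF1} R.~Avdeev and S.~Cupit-Foutou, \emph{New and old results on spherical varieties via moduli theory}, Adv. Math. \textbf{328} (2018), 1299--1352; arXiv:1508.00268.

\bibitem[ACF18b]{ACF2} R.~Avdeev and S.~Cupit-Foutou, \emph{On the irreducible components of moduli schemes for affine spherical varieties}, Transform. Groups \textbf{23} (2018), 299--327; arXiv:1406.1713.

\bibitem[BCF08]{BCF} P.~Bravi and S.~Cupit-Foutou, \emph{Equivariant deformations of the affine multicone over a flag variety}, Adv. Math. \textbf{217} (2008), 2800--2821.

\bibitem[BVS16]{BVS} P.~Bravi and B.~Van Steirteghem, \emph{The moduli scheme of affine spherical varieties with a free weight monoid}, Int. Math. Res. Not. (2016), 4544--4587; arXiv:1406.6041.

\bibitem[Bri90]{Br90} M.~Brion, \emph{Vers une g\'en\'eralisation des espaces sym\'etriques}, J. Algebra \textbf{134} (1990), 115--143.

\bibitem[Bri13]{Br13} M.~Brion, \emph{Invariant Hilbert schemes}, Handbook of moduli, Vol.~I, International Press, 2013; arXiv:1102.0198.

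\bibitem[Jan07]{Ja} S.~Jansou, \emph{D\'eformations des c\^ones de vecteurs primitifs}, Math. Ann. \textbf{338} (2007), 627--667.

\bibitem[Kno96]{Kn96} F.~Knop, \emph{Automorphisms, root systems, and compactifications of homogeneous varieties}, J. Amer. Math. Soc. \textbf{9} (1996), 153--174.

\bibitem[Kno98]{Kn98} F.~Knop, \emph{Some remarks on multiplicity free spaces}, Representation theories and algebraic geometry (Montreal, 1997), Kluwer, 1998, pp.~301--317.

\bibitem[Lun01]{Lu} D.~Luna, \emph{Vari\'et\'es sph\'eriques de type $A$}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{94} (2001), 161--226.

\bibitem[PVS12]{PVS1} S.~A.~Papadakis and B.~Van Steirteghem, \emph{Equivariant degenerations of spherical modules for groups of type $\ssA$}, Ann. Inst. Fourier (Grenoble) \textbf{62} (2012), 1765--1809; arXiv:1008.0911.

\bibitem[PVS16]{PVS2} S.~A.~Papadakis and B.~Van Steirteghem, \emph{Equivariant degenerations of spherical modules: part II}, Algebr. Represent. Theory \textbf{19} (2016), 1135--1171; arXiv:1505.07446.

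\bibitem[Pop87]{Po} V.~L.~Popov, \emph{Contraction of the actions of reductive algebraic groups}, Math. USSR-Sb. \textbf{58} (1987), 311--335.

\bibitem[VP72]{VP} \`E.~B.~Vinberg and V.~L.~Popov, \emph{On a class of quasihomogeneous affine varieties}, Math. USSR-Izv. \textbf{6} (1972), 743--758.

\end{thebibliography}

\end{document}
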